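\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defn}[lem]{Definition}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{prob}{Problem}
\newtheorem{claim}{Claim}
\newenvironment{again}[1]{\par\medskip\noindent\textbf{Theorem~\ref{#1}.}\itshape}{\par\medskip}

\newcommand{\MIS}{\mathrm{MIS}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\lo}{\mathrm{lo}}
\newcommand{\hi}{\mathrm{hi}}
\newcommand{\MI}{\mathrm{I}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eAP}{\equiv_{\mathrm{AP}}}
\newcommand{\mbis}{\textnormal{\#MaximalBIS}}
\newcommand{\sat}{\textnormal{\#SAT}}

\title{Sharp Bounds for Approximately Counting\\ Maximal Independent Sets in Bipartite Graphs}
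\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Goldberg, Gysel and Lapinskas proved that approximately counting the maximal independent sets of a bipartite graph is as hard as approximating \#SAT. We determine the best approximation factor. If the smaller vertex class has $N$ vertices, then a factor of $2^{N/2}$ is trivial, and we show that a factor of $2^{(1/2-\eps)N}$ is NP-hard. For prescribed class sizes we find the exact growth rate above which exponentially many maximal independent sets can be certified; the hardness half of this result assumes the Unique Games Conjecture. Finally, we show that approximation within an exponential factor is NP-hard already at maximum degree five, where counting all independent sets has an FPTAS.
\end{abstract}

\section{Introduction}\label{sec:intro}

An independent set is \emph{maximal} if no vertex can be added to it. Such sets are about the simplest locally-optimal structures there are, and a greedy algorithm finds one. Counting them is another matter. Goldberg, Gysel and Lapinskas~\cite{GGL} showed that counting maximal independent sets in bipartite graphs is equivalent to \#SAT under approximation-preserving (AP) reductions. By contrast, counting all independent sets in these graphs is the problem \#BIS of Dyer et al.~\cite{DGGJ}, which is believed to be easier, and for which Liu and Yin~\cite{LY} have recently given an approximation algorithm running in time $\exp(\widetilde O(n^{1/3}))$. Locally maximal solutions of Boolean constraint satisfaction problems were subsequently studied by Goldberg and Jerrum~\cite{GJ}.

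The theorem of~\cite{GGL} excludes a fully polynomial randomised approximation scheme (FPRAS) unless $\mathrm{RP}=\mathrm{NP}$. It does not say how large the error of an efficient algorithm must be, and its proof uses graphs of unbounded degree. Some more can be read off from known results. The inapproximability of induced matchings, due to Chalermsook, Laekhanukit and Nanongkai~\cite{CLN}, excludes a factor of $2^{n^{1-\eps}}$ by way of Lemma~\ref{lem:basic} below. Running the reduction of~\cite{GGL} with constant thickening on the hard instances of Sly and Sun~\cite{SS} excludes a factor of $c^n$, for some $c$ close to $1$ and some larger degree bound. We know of no earlier result that identifies the right exponent.

Our first purpose is to identify it. Theorem~\ref{thm:opt} shows that, in terms of the size of the smaller vertex class, no efficient algorithm does essentially better than one which ignores the edges of its input. The hard instances have classes of very different sizes, and this is necessary: Theorem~\ref{thm:threshold} gives an algorithm that exploits any balance between the classes, together with a matching hardness result.

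Our second purpose is to lower the degree. Counting all independent sets has a deterministic approximation scheme (FPTAS) at maximum degree five~\cite{Weitz}, and is hard at degree six~\cite{Sly,SS}. Attaching a leaf to every vertex turns independent sets into maximal ones, so maximal independent sets are hard to count at degree seven, in graphs that are not bipartite. Theorem~\ref{thm:five} proves hardness at degree five, in bipartite graphs. On this class, then, locally-optimal independent sets are harder to count than arbitrary ones. This comparison assumes only $\mathrm P\ne\mathrm{NP}$, and does not depend on the status of \#BIS.

\subsection{Detailed Results}

Throughout, a bipartite graph $G$ comes with vertex classes $A$ and $B$, and $n=|A|+|B|$. We write $\MIS(G)$ for its number of maximal independent sets. To approximate $Z$ \emph{within a factor $C$} is to output a number in $[Z/C,CZ]$.

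\begin{prob}\label{prob:mbis}
\mbis.\\
\textbf{Input:} A bipartite graph $G$.\\
\textbf{Output:} $\MIS(G)$.
\end{prob}

Since $1\le\MIS(G)\le2^{|A|}$, the number $2^{|A|/2}$ is always within a factor $2^{|A|/2}$ of the answer. The following theorem, proved in Section~\ref{sec:opt}, shows that the constant $1/2$ cannot be improved.

\begin{thm}\label{thm:opt}
For every $\eps>0$ there is a $\Delta$ such that the following is NP-hard. Given a bipartite graph $G$ with $|A|\le|B|$ and maximum degree at most $\Delta$, distinguish $\MIS(G)\ge2^{(1-\eps)|A|}$ from $\MIS(G)\le2^{\eps|A|}$. Consequently, for every $\eps>0$, approximating \mbis\ within a factor $2^{(1/2-\eps)\min(|A|,|B|)}$ is NP-hard.
\end{thm}

When the sizes of both classes are prescribed, the relevant quantity is as follows.

\begin{defn}
For a bipartite graph $G$, let $h(G)=|A||B|/(|A|+|B|)$.
\end{defn}

Thus $h(G)=n/4$ when $|A|=|B|$, and $h(G)$ is close to $|A|$ when $B$ is much larger than $A$. The next theorem is proved in Section~\ref{sec:threshold}.

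\begin{thm}\label{thm:threshold}
Let $\eps>0$.
\begin{enumerate}
\item[(i)] There are $\delta>0$ and a polynomial-time algorithm that distinguishes $\MIS(G)\ge2^{h(G)+\eps n}$ from $\MIS(G)<2^{\delta n}$. In the first case it finds an induced matching with at least $\delta n$ edges.
\item[(ii)] Assume the Unique Games Conjecture. For every $\alpha\in(0,1)$, it is NP-hard to distinguish $\MIS(G)\ge2^{h(G)-\eps n}$ from $\MIS(G)\le2^{\eps n}$, among bipartite graphs with $\bigl||A|/n-\alpha\bigr|\le\eps$.
\end{enumerate}
\end{thm}

For $\alpha=1/2$, the conjecture can be replaced by the hardness of estimating the vertex cover number within any factor below two (see the end of Section~\ref{sec:threshold}). A proof of factor-two hardness for vertex cover has recently been announced~\cite{OAI}.

We now turn to small degrees.

\begin{prob}\label{prob:mbisd}
$\mbis(\Delta)$.\\
\textbf{Input:} A bipartite graph $G$ of maximum degree at most $\Delta$.\\
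\textbf{Output:} $\MIS(G)$.
\end{prob}

\begin{thm}\label{thm:five}
There is a $c>0$ such that approximating $\mbis(5)$ within a factor $e^{cn}$ is NP-hard. Moreover, $\mbis(5)\eAP\sat$.
\end{thm}

Theorem~\ref{thm:five} is proved in Section~\ref{sec:five}. Our results also apply to the following problem.

\begin{prob}\label{prob:su}
\textnormal{\#SetUnions}.\\
\textbf{Input:} A family $\mathcal F$ of subsets of $\{1,\dots,N\}$.\\
\textbf{Output:} The number of distinct unions of subfamilies of $\mathcal F$.
\end{prob}

As shown in~\cite{GGL}, $\MIS(G)$ is the number of unions of the family $\{N(b)\mid b\in B\}$. Hence the trivial factor $2^{N/2}$ is optimal for \#SetUnions, and the problem stays hard when all sets have size at most five and every element lies in at most five sets.

Two questions remain open. First, $\mbis(2)$ is easy, and we do not settle degrees three and four. Second, we do not determine the best factor as a function of $n$ alone. Theorem~\ref{thm:threshold}(i) improves the trivial $2^{n/4}$ to $2^{(1/4-\delta)n}$ for some $\delta>0$, while Theorem~\ref{thm:threshold}(ii) conditionally excludes $2^{(1/8-\eps)n}$.

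\section{Preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$, and $N(S)$ for the set of neighbours of vertices in $S$. Entropy $H$ and mutual information $\MI$ are in natural units, and $H_2$ is the binary entropy function in bits. We use the bound $\sum_{i\le\gamma k}\binom ki\le2^{H_2(\gamma)k}$ for $\gamma\le1/2$. For AP-reductions we refer to~\cite{DGGJ}.

Let $\im(G)$ be the largest number of edges in an induced matching of $G$. The following bounds are well known; see Kahn and Park~\cite{KP} for more on this connection.

\begin{lem}\label{lem:basic}
Let $G$ be bipartite. Then $2^{\im(G)}\le\MIS(G)\le\sum_{i\le\im(G)}\binom{|A|}{i}$. Moreover, $G$ has a matching with at least $\log_2\MIS(G)$ edges.
\end{lem}
\begin{proof}
Choosing one end of each edge of an induced matching and extending greedily gives distinct maximal independent sets. Conversely, a maximal independent set $I$ is determined by $I\cap B=B\setminus N(I\cap A)$, and hence by any minimal $S\subseteq I\cap A$ with $N(S)=N(I\cap A)$. Each vertex of $S$ has a neighbour adjacent to no other vertex of $S$, so $|S|\le\im(G)$. Finally, $I$ is determined by its intersection with any vertex cover, so the last statement follows from K\H{o}nig's theorem.
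\end{proof}

The reductions in Sections~\ref{sec:opt} and~\ref{sec:threshold} share their last step. It is a variant of the use of double covers and graph products for induced matchings in~\cite{ERRS,CLN}.

\begin{defn}
A \emph{template} $\T$ is a bipartite graph in which every edge is declared either \emph{thin} or \emph{thick}. Let $\lo(\T)$ be the largest size of an induced matching consisting of thin edges. Call a pair $A'\subseteq A$, $B'\subseteq B$ \emph{clear} if no thick edge joins $A'$ to $B'$ and every vertex of $A'$ has a thin edge to $B'$. Let $\hi(\T)$ be the largest value of $|A'|$ in a clear pair. The graph $\T^{(k)}$ is obtained by replacing each vertex by $k$ copies, each thin edge by a perfect matching between copies with equal indices, and each thick edge by a copy of $K_{k,k}$.
\end{defn}

\begin{lem}\label{lem:template}
Let $\T$ be a template with classes $A$ and $B$, let $0<\delta\le1/4$, and let $k\ge1/\delta$. Then $\MIS(\T^{(k)})\ge2^{k\,\lo(\T)}$. If $\hi(\T)\le\delta|A|$, then $\MIS(\T^{(k)})\le2^{H_2(2\delta)k|A|}$.
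\end{lem}
\begin{proof}
The copies of a thin induced matching form an induced matching of $\T^{(k)}$, which gives the lower bound. Now take any induced matching of $\T^{(k)}$. If it covers a copy of $a\in A$ by a thick edge, then it covers no other copy of $a$. So it has at most $|A|$ thick edges. The ends of its thin edges project to a clear pair, so it has at most $k\,\hi(\T)$ thin edges. Thus $\im(\T^{(k)})\le2\delta k|A|$, and Lemma~\ref{lem:basic} applies.
\end{proof}

\section{Optimal hardness of \mbis}\label{sec:opt}

We reduce from Label Cover. An instance is a biregular bipartite graph $(U,V,E)$ with a map $\pi_{uv}:[R]\to[R]$ for each edge $uv$, where $u\in U$. A labelling $\sigma:U\cup V\to[R]$ satisfies $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$. The following is the standard consequence of the PCP theorem and parallel repetition~\cite{ALMSS,Raz,Feige}.

\begin{prop}\label{prop:lc}
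For every $\eta>0$ there are constants $R$ and $D$ such that, for instances with $R$ labels and degrees at most $D$, it is NP-hard to distinguish the case in which some labelling satisfies all edges from the case in which no labelling satisfies more than an $\eta$ fraction of them.
\end{prop}

\begin{again}{thm:opt}
For every $\eps>0$ it is NP-hard to distinguish $\MIS(G)\ge2^{(1-\eps)|A|}$ from $\MIS(G)\le2^{\eps|A|}$, for bipartite graphs of bounded degree with $|A|\le|B|$.
\end{again}

\begin{proof}
Let $q=\lceil1/\eps\rceil+1$, and choose $\delta\le1/4$ with $H_2(2\delta)\le\eps$. Put $t=q\ln(2/\delta)$, and take an instance from Proposition~\ref{prop:lc} with $\eta<\delta^2/(4t^2)$.

Informally, each $u\in U$ receives a partition system as in reductions to set cover~\cite{Feige}. A labelling marks a $1/q$ fraction of $A$, and every unmarked vertex has a neighbour whose other neighbours are all marked. Formally, let $U_u$ be the set of vertices of $U$ sharing a neighbour with $u$, including $u$ itself. A \emph{local solution} at $u$ is a map $\psi:U_u\to[R]$ with $\pi_{uv}(\psi(u))=\pi_{u'v}(\psi(u'))$ for every walk $uvu'$. Define a template $\T$ by
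\[
A=U\times[q]^R,\qquad B=\{(u,x,\psi)\mid (u,x)\in A,\ \psi\text{ is a local solution at }u,\ x_{\psi(u)}\ne1\}.
\]
The vertex $(u,x,\psi)$ has a thin edge to $(u,x)$, and a thick edge to each $(u',x')$ with $u'\in U_u$ and $x'_{\psi(u')}=1$. We pad $B$ with isolated vertices if $|B|<|A|$. All degrees are bounded in terms of $q$, $R$ and $D$.

Suppose that $\sigma$ satisfies every edge. For each $(u,x)$ with $x_{\sigma(u)}\ne1$, take the thin edge to $(u,x,\sigma|_{U_u})$. Every thick neighbour $(u',x')$ of the latter vertex has $x'_{\sigma(u')}=1$, so these edges form an induced matching. Hence $\lo(\T)\ge(1-\eps)|A|$.

Conversely, suppose that $(A',B')$ is a clear pair with $|A'|>\delta|A|$. Let $U'$ be the set of $u$ for which $A'$ contains at least a $\delta/2$ fraction of $\{u\}\times[q]^R$. Then $|U'|\ge\delta|U|/2$. Define
\[
L(u)=\{\ell\in[R]\mid\text{no }(u,x)\in A'\text{ has }x_\ell=1\}.
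\]
For $u\in U'$ we have $(1-1/q)^{|L(u)|}\ge\delta/2$, so $|L(u)|\le t$. Moreover, $B'$ contains some $(u,x,\psi)$. It has no thick edge to $A'$, so $\psi(u')\in L(u')$ for every $u'\in U_u$. Thus for every walk $uvu'$ with $u,u'\in U'$, the lists $L(u)$ and $L(u')$ contain labels with the same image at $v$.

Label each $u\in U'$ uniformly from $L(u)$, and the rest of $U$ arbitrarily. Give each $v$ the image of the label of a uniformly random neighbour $u'$. For a random edge $uv$, biregularity and the Cauchy--Schwarz inequality give $\pr(u,u'\in U')\ge\delta^2/4$. In that event, $uv$ is satisfied with probability at least $1/t^2$. So some labelling satisfies more than an $\eta$ fraction of the edges.

It follows that $\hi(\T)\le\delta|A|$ in the second case of Proposition~\ref{prop:lc}. By Lemma~\ref{lem:template}, $G=\T^{(\lceil1/\delta\rceil)}$ is the required graph.
\end{proof}

\section{The threshold for prescribed class sizes}\label{sec:threshold}

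\subsection{The algorithm}

We first show that a graph with many maximal independent sets has a sparse induced subgraph with a large matching. The proof uses the container method of Kleitman and Winston~\cite{KW}.

\begin{lem}\label{lem:container}
Let $G$ be bipartite and let $d\ge2$. There is a set $C$ of vertices such that $G[C]$ has maximum degree less than $d$ and has a matching of size at least $\log_2\MIS(G)-H_2(1/d)n$.
\end{lem}
\begin{proof}
Fix a vertex ordering and a maximal independent set $I$, and start with $C=V(G)$. While $G[C]$ has a vertex of degree at least $d$, take the first such vertex $v$. If $v\in I$, record $v$ and delete $v$ and its neighbours from $C$. Otherwise delete only $v$.

The recorded set $S$ has size at most $n/d$ and determines the final set $C$. We have $I=S\cup(I\cap C)$. No vertex of $C$ has a neighbour in $S$, so $I\cap C$ is a maximal independent set of $G[C]$. Hence $\MIS(G)\le2^{H_2(1/d)n}\max_C\MIS(G[C])$. Now apply the last part of Lemma~\ref{lem:basic}.
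\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(i)]
We may take $\eps$ rational and less than $1/2$. Write $h=h(G)$, and choose $d\ge2$ with $H_2(1/d)\le\eps/2$. Take a variable $y_e\ge0$ for each edge, and put $x_v=\sum_{e\ni v}y_e$ and $s_{ab}=x_a+x_b-1$. The algorithm maximises $m=\sum_ey_e$ subject to
\[
x_v\le1\quad\text{and}\quad\sum_{e\ni v}\max(s_e,0)\le d\qquad\text{for all }v.
\]
This can be written as a linear program. The indicator of the matching in Lemma~\ref{lem:container} is feasible. So if $\MIS(G)\ge2^{h+\eps n}$, then $m\ge h+\eps n/2$. The $x_v$ sum to $m$ on each class, so by the Cauchy--Schwarz inequality,
\[
\sum_ey_es_e=\sum_vx_v^2-m\ge\frac{m^2}{|A|}+\frac{m^2}{|B|}-m=\frac mh(m-h)\ge\frac{\eps n}2.
\]
For $t\in[0,1]$, let
\[
C_t=\{a\in A\mid x_a\ge t+\eps/4\}\cup\{b\in B\mid x_b\ge1-t+\eps/4\}.
\]
Every edge $e$ of $G[C_t]$ has $s_e\ge\eps/2$, so $G[C_t]$ has maximum degree at most $D=2d/\eps$. For uniformly random $t$, an edge $e$ lies in $G[C_t]$ with probability at least $s_e-\eps/2$. Since $y_e\le1$ and $m\le n/2$, the expected number of edges of $G[C_t]$ is at least $\sum_ey_e(s_e-\eps/2)\ge\eps n/4$.

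There are only $O(n)$ distinct sets $C_t$, so we can find one that spans this many edges. The greedy algorithm then finds an induced matching of size at least $\delta n$, where $\delta=\eps/(8D^2)$. By Lemma~\ref{lem:basic}, no such matching exists if $\MIS(G)<2^{\delta n}$.
\end{proof}

\subsection{Hardness below the threshold}

We use the strong form of Khot's conjecture~\cite{Khot} derived by Khot and Regev~\cite[Section~3]{KR}. An instance is a set $X$ of variables and a set of constraints $(u,u',\pi)$, where $u,u'\in X$ and $\pi$ is a permutation of $[R]$.

\begin{prop}\label{prop:ug}
Assume the Unique Games Conjecture. For all $\zeta,\gamma>0$ and $t\ge1$ there is an $R$ for which it is NP-hard to distinguish the following cases.
\begin{enumerate}
\item[(a)] There are $X_0\subseteq X$ with $|X_0|\ge(1-\zeta)|X|$ and $\sigma:X_0\to[R]$ such that $\pi(\sigma(u))=\sigma(u')$ for every constraint inside $X_0$.
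\item[(b)] For every $X_0\subseteq X$ with $|X_0|\ge\gamma|X|$ and all lists $L(u)\subseteq[R]$ of size at most $t$, some constraint inside $X_0$ has $\pi(L(u))\cap L(u')=\emptyset$.
\end{enumerate}
\end{prop}

The next lemma is a two-family version of the decoding argument in~\cite{KR}. Let $\mu_p$ be the law of a random subset of $[R]$ containing each element independently with probability $p$.

\begin{lem}\label{lem:cross}
Let $p,q,\gamma>0$ with $p+q<1$. There is a $t$, independent of $R$, with the following property. We can assign a list $L(\cA)\subseteq[R]$ to each up-set $\cA\subseteq2^{[R]}$ with $\mu_p(\cA)\ge\gamma$, and a list $L'(\cB)$ to each up-set $\cB$ with $\mu_q(\cB)\ge\gamma$, all of size at most $t$, so that the following holds. If $\pi$ is a permutation and every member of $\pi(\cA)$ meets every member of $\cB$, then $\pi(L(\cA))$ meets $L'(\cB)$.
\end{lem}
\begin{proof}
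Choose $p'>p$ and $q'>q$ with $p'+q'=1$, and let $Y\sim\mu_{p'}$. By Russo's formula, $\cA$ has total influence at most $1/(p'-p)$ under $\mu_{p''}$ for some $p''\in[p,p']$. By Friedgut's theorem~\cite{Friedgut}, it is then within distance $\gamma/11$ of a family depending on a set $J$ of at most $K=K(p,q,\gamma)$ coordinates. Some assignment to $J$ therefore gives $\cA$ conditional measure at least $0.9$. By monotonicity, $\pr(Y\cup J\in\cA)\ge0.9$.

Call a set $D$ \emph{bad} if $|D|\le K$ and $\pr((Y\setminus D)\cup J\in\cA)\le1/2$. The empty set is not bad. Suppose $D_1,\dots,D_k$ are disjoint and bad. The events $E_i=\{Y\cap D_i=\emptyset\}$ are independent, have probability at least $(q')^K$, and have covariance at most $-0.4\,\pr(E_i)$ with the event $\{Y\cup J\in\cA\}$. Bessel's inequality gives $0.16\,k(q')^K\le1/4$. Let $L(\cA)$ be the union of $J$ and a maximal family of disjoint bad sets. It has bounded size and meets every bad set. Define $J'$ and $L'(\cB)$ from $\cB$ in the same way, using $q'$ and the same $K$.

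By relabelling, assume $\pi$ is the identity. If the two lists are disjoint, then $J\cap J'=\emptyset$, the set $J'$ is not bad for $\cA$, and $J$ is not bad for $\cB$. The complement $\overline Y$ has law $\mu_{q'}$. So with positive probability both $(Y\setminus J')\cup J\in\cA$ and $(\overline Y\setminus J)\cup J'\in\cB$. These two sets are disjoint, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}(ii)]
Choose $m\ge1/\eps$ and $0\le r<m$ with $|(r+1)/(m+1)-\alpha|\le\eps$. Let $A_0$ and $B_0$ be the families of $r$-subsets and $(r+1)$-subsets of $[m]$. A symbol $i\in[m+2]$ \emph{activates} $a\in A_0$ if $i\in[m]\setminus a$, and activates $b\in B_0$ if $i\in b$. The sets activated by any one symbol induce a perfect matching in the inclusion graph between $A_0$ and $B_0$. A uniformly random symbol activates a given $a$, or a given $b$, with probability
\[
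p=\frac{m-r}{m+2}\qquad\text{or}\qquad q=\frac{r+1}{m+2},
\]
respectively. Note that $1-\eps\le p+q<1$ and $|A_0|/|B_0|=q/p$. For $x\in[m+2]^R$ and $w\in A_0\cup B_0$, let $S_w(x)$ be the set of $\ell$ such that $x_\ell$ activates $w$.

Choose $\delta\le1/4$ with $H_2(2\delta)\le\eps$, put $\gamma=\delta/(2m)$, and take $t$ from Lemma~\ref{lem:cross}. Take an instance from Proposition~\ref{prop:ug} with parameters $\eps$, $\gamma$ and $2t$. The template $\T$ has classes
\[
A=X\times[m+2]^R\times A_0,\qquad B=X\times[m+2]^R\times B_0.
\]
For each constraint $(u,u',\pi)$, join $(u,x,a)$ to $(u',x',b)$ by a thick edge if $\pi(S_a(x))\cap S_b(x')=\emptyset$. Join $(u,x,a)$ to $(u,x,b)$ by a thin edge if $a\subset b$ and they are not already joined. The proportion of vertices in $A$ is $(r+1)/(m+1)$, and $p|A|=(p+q)h(\T)$.

In case (a), take the vertices $(u,x,w)$ with $u\in X_0$ and $\sigma(u)\in S_w(x)$. They span no thick edge, and their thin edges form a perfect matching. So $\lo(\T)\ge(1-\eps)p|A|\ge(1-2\eps)h(\T)$.

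Now suppose that $(A',B')$ is a clear pair with $|A'|>\delta|A|$. The inclusion graph has at most $m|A_0|$ edges. So for one of its edges $ab$, at least a $2\gamma$ fraction of the pairs $(u,x)$ satisfy both $(u,x,a)\in A'$ and $(u,x,b)\in B'$. Let $X_0$ be the set of $u$ for which at least a $\gamma$ fraction of the $x$ do so. Then $|X_0|\ge\gamma|X|$. For $u\in X_0$, let $\cA_u$ and $\cB_u$ be the up-sets generated by the sets $S_a(x)$ and $S_b(x)$ for these $x$. Then $\mu_p(\cA_u)\ge\gamma$ and $\mu_q(\cB_u)\ge\gamma$. For a constraint $(u,u',\pi)$ inside $X_0$, the absence of thick edges means that every member of $\pi(\cA_u)$ meets every member of $\cB_{u'}$. By Lemma~\ref{lem:cross}, the lists $L(\cA_u)\cup L'(\cB_u)$ show that we are not in case (b).

So $\hi(\T)\le\delta|A|$ in case (b). Since $h(G)\le n/4$, the result follows from Lemma~\ref{lem:template} with $G=\T^{(\lceil1/\delta\rceil)}$.
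\end{proof}

For $|A|=|B|$ there is a simpler template. Given a graph $F$, let $A$ and $B$ be copies of $V(F)$, join the two copies of each vertex by a thin edge, and join copies of adjacent vertices by thick edges. Then $\lo(\T)$ and $\hi(\T)$ both equal the independence number of $F$. An algorithm for the problem in Theorem~\ref{thm:threshold}(ii) would therefore distinguish independence ratio at least $1/2-2\eps$ from independence ratio at most $\delta$. By the theorem of Nemhauser and Trotter~\cite{NT}, vertex cover reduces to graphs in which every cover contains at least half of the vertices. So we could estimate the vertex cover number within a factor less than two.

\section{Hardness of $\mbis(5)$}\label{sec:five}

At bounded degree, every vertex is occupied with probability bounded away from $0$ and $1$, so no gadget can force the state of a vertex. Following Sly~\cite{Sly}, we instead use a random graph with several phases. We shall not identify these phases. We show only that symmetry is broken, and that this can be seen at certain vertices of low degree.

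\subsection{Frames and lifts}

In this section vertices may carry \emph{activities} in $[1/4,4]$, equal to $1$ unless we say otherwise. The weight of a set is the product of its activities. We write $Z(G)$ for the total weight of the maximal independent sets, and $\langle\cdot\rangle$ for expectation over a maximal independent set chosen with probability proportional to its weight. Its vertices are called \emph{occupied}.

Say that a set $I$ is \emph{maximal off $X$} if every edge inside $I$ meets $X$, and every vertex outside $I\cup N(I)$ lies in $X$.

\begin{lem}\label{lem:repair}
Let $G$ have maximum degree at most five. There is a map from the sets that are maximal off $X$ to the maximal independent sets which changes only vertices of $X\cup N(X)$. It is at most $2^{6|X|}$-to-one, and changes weights by a factor of at most $4^{6|X|}$.
\end{lem}
\begin{proof}
The set $I\setminus X$ is independent and dominates every vertex outside $X\cup N(X)$. Extend it greedily.
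\end{proof}

In particular, adding or deleting $k$ vertices and edges changes $\ln Z$ by $O(k)$, as long as degrees stay at most five.

\begin{defn}
A \emph{frame} is a finite set $K$ with five fixed-point-free involutions $s_0,\dots,s_4$. The graph $G(K)$ has vertex set $K$ and edges $\{v,s_iv\}$ for $1\le i\le4$ (repeated edges being merged), together with a new \emph{middle} vertex adjacent to both ends of each pair $\{v,s_0v\}$.

The \emph{random lift} $K_N$ is the frame on $K\times[N]$ in which, independently for each $i$ and each pair $\{v,s_iv\}$, the involution $s_i$ matches the \emph{fibres} $\{v\}\times[N]$ and $\{s_iv\}\times[N]$ uniformly at random.
\end{defn}

The graph $G(K)$ has maximum degree at most five. Informally, each middle vertex helps to dominate its two neighbours, as a leaf would, but it also couples them. When discussing lifts we write $n=|K|N$. Exchanging two edges of one of the matchings changes $\ln Z$ by $O(1)$, so the usual martingale argument~\cite{Wormald} gives an absolute constant $C$ with
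\begin{equation}\label{eq:conc}
\pr\bigl(|\ln Z(G(K_N))-\E\ln Z(G(K_N))|\ge a\bigr)\le2e^{-a^2/(Cn)}.
\end{equation}

A middle vertex is occupied exactly when neither of its neighbours is. So a maximal independent set of $G(K)$ is determined by its indicator $x\in\{0,1\}^K$. The \emph{view} of $v$ is $(x_v;x_{s_0v},\dots,x_{s_4v})$. A vector $x$ arises in this way if and only if all its views lie in the set $\Sigma$ of tuples $(\xi;\xi_0,\dots,\xi_4)$ such that
\begin{itemize}
\item if $\xi=1$, then $\xi_1=\dots=\xi_4=0$; and
\item if $\xi=0$ and $\xi_0=1$, then $\xi_i=1$ for some $i\ge1$.
\end{itemize}
For such a tuple, write $e_i=(\xi,\xi_i)$ and $e_i^*=(\xi_i,\xi)$.

\begin{defn}
A \emph{scheme} consists of a random pair $(t,\omega)$, where the \emph{type} $t$ takes finitely many values and $\omega\in\Sigma$, together with \emph{labels} $\ell_0,\dots,\ell_4$ that are functions of $t$ and an involution $*$ on labels. We require that $(\ell_i,e_i)$ and $(\ell_i^*,e_i^*)$ have the same law for each $i$. The \emph{value} of the scheme is
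\[
\Phi=H(\omega\mid t)-\frac12\sum_{i=0}^4H(e_i\mid\ell_i).
\]
Let $\Phi^*\le\ln|\Sigma|$ be the supremum of the values of all schemes. A \emph{profile} on a frame $K$ is a scheme in which $t$ is uniform on $K$, $\ell_i=(t,s_it)$, and $*$ reverses pairs. For a profile we write $p_v=\pr(\xi=1\mid t=v)$.
\end{defn}

The value of a profile is its Bethe entropy; see Vontobel~\cite{Vontobel}. The empirical laws of the views on the fibres of $K_N$ form a profile, and polynomially many profiles can occur. For a given one, views can be assigned in $\exp(nH(\omega\mid t)+o(n))$ ways. The matching for $\{v,s_iv\}$ agrees with such an assignment with probability $\exp(-NH(e_i\mid t=v)+o(N))$. Hence
\begin{equation}\label{eq:first}
\E\,\#\{\text{maximal independent sets of $G(K_N)$ with this profile}\}=e^{n\Phi+o(n)}.
\end{equation}

\subsection{Breaking the symmetry}

\begin{lem}\label{lem:unstable}
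There is a $\beta<\Phi^*$ such that every profile in which $p_v$ is independent of $v$ has value at most $\beta$.
\end{lem}
\begin{proof}
Consider the joint view of a pair $v$ and $z=s_0v$. It consists of $x_v$, $x_z$, and four further bits for each of $v$ and $z$, whose sums we call $n_v$ and $n_z$. Let $2\beta$ be the maximum of
\[
\varphi(\nu)=H(\nu)-4H(p,p,1-2p)
\]
over all laws $\nu$ on valid joint views and all $p$ with $\E(x_v+x_z)=2p$ and $\E(n_v+n_z)=8p$. These constraints force $p\le1/2$. Given a profile with constant $p_v$, couple the views of $v$ and $s_0v$ to be conditionally independent given $(x_v,x_z)$. Then $2\Phi$ is the average of $\varphi$ over the resulting laws, so $\Phi\le\beta$. It remains to show that $\beta<\Phi^*$.

\medskip\noindent\emph{Equations for a maximiser.}
We have $\varphi=0$ at $p=0$. At $p=1/2$, the bits $x_v$ and $x_z$ determine all the others, so $\varphi<0$. Now give mass $p$ to the state $x_v=x_z=1$, mass $p$ to each of the eight states with a single further bit set, and the remaining mass to the zero state. This gives $\varphi=p\ln(1/p)+O(p)$, which is positive for small $p$. So a maximiser $\nu$ has $0<p<1/2$. It has full support, since some feasible law does and entropy has infinite slope at the boundary. By Lagrange multipliers,
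\[
\nu\propto\mu^{x_v+x_z}y^{n_v+n_z}\qquad\text{for some $\mu,y>0$ with}\qquad\mu^{1/4}y=\frac p{1-2p}.
\]
Put $P=\mu^{1/4}$, $Q=1+y$, $Y=Q^4$ and $\sigma=\mu+Y$. The normalising constant is $z_0=\sigma^2-2\mu$, and
\[
z_0p=\mu(\sigma-1)=yQ^3\sigma,\qquad z_0(1-2p)=Q^3\sigma-\mu.
\]
The condition on the multipliers becomes $(P-1)Q^3\sigma=P^5$, so $P>1$. Combining this with $\mu(\sigma-1)=yQ^3\sigma$ gives
\begin{equation}\label{eq:PQ}
Q^4-\frac{Q^3}P=P^4,\qquad\frac1{P-1}=\frac{P^4}{Q-1}+Q^3+Q^2+Q.
\end{equation}

\noindent\emph{Locating it.}
The right side of the second equation is at least $1/y+3+6y\ge3+2\sqrt6$, so $P<1.13$. On $[1,1.13]$, the first equation defines a function $Q(P)\in(1.38,1.44)$ with
\[
0<Q'(P)=\frac{4P^3-Q^3/P^2}{4Q^3-3Q^2/P}<1.3.
\]
Along this curve, the left side of the second equation has derivative less than $-59$, and the right side has derivative greater than $-15$. So there is at most one solution. Substitution shows that $Q(1.1018)>1.4210$ and $Q(1.1021)<1.4214$. On the box
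\begin{equation}\label{eq:box}
1.1018\le P\le1.1021,\qquad1.4210\le Q\le1.4214,
\end{equation}
the right side lies in $[9.80,9.82]$. The left side exceeds $9.82$ at $P=1.1018$ and is below $9.80$ at $P=1.1021$. So the solution lies in this box.

\medskip\noindent\emph{Improving it.}
Let $X=x_v-x_z$ and $D=n_z-n_v$, and put $Y'=4yQ^3$. Under $\nu$, the pair $(X,D)$ has mean zero and covariance matrix $2M/z_0$, where
\[
M=\begin{pmatrix}\mu(Y-1)&\mu Y'\\ \mu Y'&Y'\bigl(\sigma(4-3/Q)-Y'\bigr)\end{pmatrix}.
\]
Let $g$ be the linear combination of $X$ and $D$ with $\E gX=2$ and $\E gD=8$, and let $\nu_\eps=(1+\eps g)\nu$. Under $\nu_\eps$, the bit $x_v$ and the further bits of $z$ have mean $p+\eps$, and the other five bits have mean $p-\eps$. So the views of $v$ and $z$ define a profile on the two-element frame. By submodularity of entropy, its value satisfies
\[
2\Phi\ge H(\nu_\eps)-4H(p+\eps,p-\eps,1-2p).
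\]
Exchanging $v$ and $z$ preserves $\nu$ and negates $g$, so there is no first-order term in $\eps$. The right side is therefore
\[
2\beta+\eps^2\Bigl(\frac4p-\frac{\E g^2}2\Bigr)+O(\eps^3)
=2\beta+\eps^2z_0\Bigl(\frac4{\mu(\sigma-1)}-(1,4)M^{-1}(1,4)^{\mathsf T}\Bigr)+O(\eps^3).
\]
On the box~\eqref{eq:box} we have $\mu\in[1.4737,1.4754]$, $Y\in[4.0773,4.0820]$ and $Y'\in[4.8319,4.8407]$. Hence $M_{11}\ge4.535$, $M_{12}\le7.142$, $M_{12}/M_{11}\in[1.567,1.574]$ and $M_{22}\ge27.27$. It follows that
\[
(1,4)M^{-1}(1,4)^{\mathsf T}=\frac1{M_{11}}+\frac{(4-M_{12}/M_{11})^2}{M_{22}-M_{12}^2/M_{11}}
\le\frac1{4.535}+\frac{2.433^2}{16.02}<0.591,
\]
whereas $4/(\mu(\sigma-1))>0.594$. So $\Phi>\beta$ for small $\eps>0$.
\end{proof}

Lemma~\ref{lem:unstable} concerns expected counts, and we need a statement about typical graphs. We obtain one by working near the supremum $\Phi^*$, where the second moment is automatically under control. A \emph{group frame} is a finite group $\Gamma$ on which each $s_i$ acts by left multiplication. Right multiplication then permutes the fibres of $\Gamma_N$ transitively and preserves its distribution.

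\begin{lem}\label{lem:typical}
There is a group frame $\Gamma$ such that $G(\Gamma_N)$ is bipartite, with each fibre inside one vertex class, and $\liminf_N\frac1n\E\ln Z(G(\Gamma_N))>\beta$.
\end{lem}
\begin{proof}
Fix a small $\eta>0$ and a scheme of value at least $\Phi^*-\eta$. Let $D_i=\MI(e_i;t\mid\ell_i)$. We first refine the scheme until all the $D_i$ are small. The refinement is modelled on the monotonicity argument behind Bowen's $f$-invariant~\cite{Bowen}.

Given $(t,\omega)$, sample $t_0,\dots,t_4$ independently, where $t_i$ has the law of the type conditioned on the $i$th label and pair being $\ell_i^*$ and $e_i^*$. Then $(t,t_i,e_i)$ and $(t_i,t,e_i^*)$ have the same law. So we get a new scheme with type $(t,t_0,\dots,t_4)$ and labels $(t,t_i)$. Let $J_i=\MI(e_i;t_i\mid t)$. Since $t$ and $t_i$ are independent given $(\ell_i,e_i)$, we have $J_i\le\MI(e_i;t_i\mid\ell_i)=D_i$. The refinement lowers $H(e_i\mid\ell_i)$ by $D_i+J_i$. By conditional independence of the $t_i$, it lowers $H(\omega\mid t)$ by at most $\sum_iJ_i$. So the value does not decrease. Entropies are non-negative, so after finitely many refinements we reach a scheme with $\sum_iD_i\le\eta$.

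Approximate the law of $t$ by a rational law under which $\ell_i$ and $\ell_i^*$ still have the same law. Let $K$ contain each type an even number of times, in these proportions. Let $s_i$ pair each element having $i$th label $\ell$ with another having $i$th label $\ell^*$. Let $\Gamma=\mathrm{Sym}(K)\times\mathbb Z_2$, with involutions $(s_0,0)$ and $(s_1,1),\dots,(s_4,1)$. The second coordinate gives the required bipartition, each middle vertex going opposite its neighbours.

Fix $v_0\in K$. For $g=(g_1,g_2)\in\Gamma$, let $\nu_g$ be the law of $\omega$ given the type of $g_1(v_0)$, and let $\nu_g^i$ be the corresponding law of $e_i$. If the rational approximation is good enough, then
\[
\frac1{|\Gamma|}\sum_g\Bigl(H(\nu_g)-\frac12\sum_iH(\nu_g^i)\Bigr)\ge\Phi^*-2\eta.
\]
Moreover, by Pinsker's inequality, the total variation distance between $\nu_g^i$ and the reversal of $\nu^i_{s_ig}$ is $O(\sqrt\eta)$ on average over $g$.

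\medskip\noindent\emph{First moment.}
Consider assignments of views to $\Gamma_N$ with empirical law $\nu_g+o(1)$ on each fibre $g$. Say that a matching edge \emph{conflicts} if the views at its ends disagree about it. The matching for $\{g,s_ig\}$ rearranges the pairs $e_i$ on either fibre uniformly. So it attains the least possible number of conflicts with probability at least $\exp(-N\min(H(\nu_g^i),H(\nu_{s_ig}^i)))\,e^{-o(N)}$. The expected number of assignments with $O(\sqrt\eta\,n)$ conflicts is therefore at least $e^{n(\Phi^*-2\eta)-o(n)}$.

Such an assignment is determined by the set $X$ of ends of conflicting edges, the views on $X$, and a set that is maximal off $X$. By Lemma~\ref{lem:repair},
\[
\E Z\ge e^{n(\Phi^*-\eta')-o(n)},
\]
where $\eta'$ depends only on $\eta$ and tends to $0$ with it.

\medskip\noindent\emph{Second moment.}
For a pair of maximal independent sets, let $(g,\omega,\omega')$ have the empirical law of the fibre and the two views. As in~\eqref{eq:first}, the expected number of pairs with a given such law is $e^{n\Phi_2+o(n)}$, where
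\[
\Phi_2=H(\omega,\omega'\mid g)-\frac12\sum_iH(e_i,e_i'\mid g).
\]
By the chain rule, $\Phi_2$ is the sum of the values of two schemes. One is the profile of the first set. The other has view $\omega'$, type $(g,\omega)$ and labels $(g,s_ig,e_i)$. Hence $\E Z^2\le e^{2n\Phi^*+o(n)}$.

The Paley--Zygmund inequality now gives $\pr(Z\ge\E Z/2)\ge e^{-2\eta'n-o(n)}$. Comparing with~\eqref{eq:conc}, we obtain $\E\ln Z\ge n(\Phi^*-\eta'-\sqrt{2C\eta'})-o(n)$. This suffices when $\eta$ is small.
\end{proof}

\subsection{The gadget}

Let $\tau_k$ be the number of maximal independent sets of the $k$-vertex path. Then $\tau_0=\tau_1=1$, $\tau_2=2$ and $\tau_k=\tau_{k-2}+\tau_{k-3}$. So $\tau_k/\tau_{k-1}\to\rho$, where $\rho\approx1.3247$ is the real root of $x^3-x-1$.

A \emph{port} is a vertex of degree at most four that has activity $1/\rho$ and is adjacent to a leaf. The leaf dominates the port whenever the port is unoccupied. Thus a $k$-vertex path hanging from a port contributes a factor $\tau_{k-x}$, where $x$ indicates whether the port is occupied. With such a path, the port has \emph{effective activity} in the set
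\[
\Lambda=\{\tau_{k-1}/(\rho\tau_k)\mid k\ge1\}.
\]
Since $\rho$ is irrational, $\Lambda$ is infinite and accumulates at $\rho^{-2}$.

For $\lambda\in\Lambda^9$, a \emph{probe of type $\lambda$} is a replacement for the middle vertex of an ordered pair $(v,z)$. It consists of a path $a_1\dots a_6$ hanging from $v$, a path $b_1\dots b_6$ hanging from $z$, and nine ports, one adjacent to $a_i$ and $b_{i'}$ for each $i,i'\in\{2,4,6\}$. Each port has its leaf and a hanging path, chosen so that the $j$th port has effective activity $\lambda_j$. Inserting probes preserves bipartiteness and the degree bound.

Remove whatever joins $v$ and $z$, and consider the independent sets of the remaining graph that dominate everything except possibly $v$ and $z$. In such a set, each of $v$ and $z$ is occupied, or unoccupied and dominated, or undominated. Let the \emph{cavity matrix} $T$ be the $3\times3$ matrix of the total weights of the nine cases, normalised to sum to $1$. Write $T\cdot W=\sum_{a,b}T_{ab}W_{ab}$. With the middle vertex in place, $v$ is occupied with probability
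\[
p(T)=\frac{T\cdot W_1}{T\cdot W_0},\qquad\text{where}\quad
W_0=\begin{pmatrix}1&1&0\\1&1&1\\0&1&1\end{pmatrix},\quad
W_1=\begin{pmatrix}1&1&0\\0&0&0\\0&0&0\end{pmatrix}.
\]
By Lemma~\ref{lem:repair}, $T\cdot W_0\ge c_0$ for an absolute constant $c_0>0$. Let $\mathcal K$ be the compact set of non-negative matrices with sum $1$ satisfying this inequality.

With a probe in place, the total weight is proportional to $T\cdot W(\lambda)$. Here $W(\lambda)$ is affine in each $\lambda_j$ and has positive entries for $\lambda\ge0$. The $j$th port is occupied with probability
\[
R_{\lambda,j}(T)=\lambda_j\frac{\partial}{\partial\lambda_j}\ln\bigl(T\cdot W(\lambda)\bigr).
\]
The next lemma says that probes can measure $p$.

\begin{lem}\label{lem:probe}
The function $p$ is a uniform limit on $\mathcal K$ of linear combinations of the functions $R_{\lambda,j}$ with $\lambda\in\Lambda^9$ and $j\in[9]$.
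\end{lem}
\begin{proof}
Suppose that only the port adjacent to $a_i$ and $b_{i'}$ is occupied. This cuts the two paths down to $i-1$ and $i'-1$ vertices. A hanging path with $1$, $3$ or $5$ vertices gives the three states the weights $(1,1,1)$, $(2,2,1)$ or $(3,4,2)$, respectively, and these vectors are linearly independent. The nine partial derivatives of $W$ at $0$ are positive multiples of their tensor products. So the Jacobian of the polynomial map $W$ is not identically zero, and $W((0,\infty)^9)$ has non-empty interior.

Let $m$ be a finite signed measure on $\mathcal K$ that annihilates every $R_{\lambda,j}$. The function $\Psi(W)=\int\ln(T\cdot W)\,dm(T)$ is real-analytic on the cone of positive matrices. All partial derivatives of $\Psi(W(\lambda))$ vanish on $\Lambda^9$. By the identity theorem, applied to one variable at a time, they vanish on $(0,\infty)^9$. So $\Psi$ is constant on an open set, and hence on the whole cone. Differentiating in the direction $W_1$ at positive matrices tending to $W_0$ gives $\int p\,dm=0$. The lemma follows from the Hahn--Banach theorem.
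\end{proof}

\begin{lem}\label{lem:gadget}
There is a sequence of bipartite graphs of maximum degree at most five with the following properties. All vertices other than ports have activity $1$. Each graph has a set $S$ of ports, lying in one vertex class, and $|S|\to\infty$. If $M$ is the number of occupied ports in $S$, then
\[
f(y)=\lim\frac1{|S|}\ln\langle e^{yM}\rangle
\]
exists for $y\in[-1,1]$, and the convex function $f$ is not differentiable at $0$.
\end{lem}
\begin{proof}
Take $\Gamma$ from Lemma~\ref{lem:typical}. For $g,g'\in\Gamma$, let $Y_{gg'}$ be the number of occupied vertices in fibre $g$ minus the number in fibre $g'$. The profiles on $\Gamma$ form a compact set on which $\Phi$ is continuous. So Lemmas~\ref{lem:unstable} and~\ref{lem:typical}, with~\eqref{eq:conc}, \eqref{eq:first} and Markov's inequality, give constants $c,c_1>0$ such that the following holds with high probability. The maximal independent sets of $G(\Gamma_N)$ with $\max Y_{gg'}\le2c_1N$ form at most an $e^{-cn}$ fraction of the total.

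By Lemma~\ref{lem:probe}, fix a finite linear combination of the $R_{\lambda,j}$ that is within $c_1/8$ of $p$ on $\mathcal K$. Now decorate $G(\Gamma_N)$. Independently for each middle vertex, replace it by a probe of each of the finitely many types involved, in each of the two orientations, with probability $\delta$ apiece. Choose the constant $\delta>0$ so small that the probability of a replacement is at most $c_1/8$, and that, by Lemma~\ref{lem:repair}, with high probability at least half of the weight is still on sets with $\max Y_{gg'}\ge c_1N$. The distribution remains invariant under right multiplication. The bound~\eqref{eq:conc} also remains valid, with a larger constant, for each choice of activities below.

Let $\theta=N^{-1/4}$. With high probability, $\max_{g,g'}\ln\langle e^{\theta Y_{gg'}}\rangle\ge\theta c_1N-O(1)$. These logarithms are within $o(\theta N)$ of their means with high probability. So some $Y=Y_{gg'}$ satisfies $\E\ln\langle e^{\theta Y}\rangle\ge(c_1-o(1))\theta N$. Let $\langle\cdot\rangle_\theta$ denote expectation after the weights are multiplied by $e^{\theta Y}$. By convexity,
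\[
\E\langle Y\rangle_\theta\ge(c_1-o(1))N.
\]

Let $T_g$ be the cavity matrix, for these new weights, of the pair consisting of $(g,1)$ and its $s_0$-partner. It is independent of how this pair is decorated. Since the vertices of a fibre are exchangeable, we get $\E p(T_g)-\E p(T_{g'})\ge c_1/2$ for large $N$. Our linear combination therefore differs in expectation by at least $c_1/4$ between $T_g$ and $T_{g'}$. Passing to a subsequence, we may fix $g$, $g'$, $\lambda$ and $j$ so that
\[
\E R_{\lambda,j}(T_g)\to m_1\quad\text{and}\quad\E R_{\lambda,j}(T_{g'})\to m_2,\qquad\text{where }m_1\ne m_2.
\]

Let $S_g$ be the set of $j$th ports of those probes of type $\lambda$ whose first end lies in fibre $g$, and let $M_g$ count its occupied members. By the same independence, $\E\langle M_g\rangle_\theta=(m_1+o(1))\delta N$. Since $|Y|\le N$, Jensen's inequality gives
\[
\E\ln\langle e^{yM_g}\rangle\ge y\,\E\langle M_g\rangle_\theta-2\theta N=ym_1\delta N-o(N).
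\]
The same holds with $g'$ and $m_2$ in place of $g$ and $m_1$. But by symmetry, the left side does not depend on $g$. So it is at least $\max(ym_1,ym_2)\delta N-o(N)$.

By concentration, we can choose realisations in which $|S_g|\sim\delta N$ and this lower bound holds, without the expectation, for every rational $y\in[-1,1]$. Put $S=S_g$. The functions $|S|^{-1}\ln\langle e^{yM}\rangle$ are convex and $1$-Lipschitz, so a subsequence converges. Its limit has $f(0)=0$ and $f(y)\ge\max(ym_1,ym_2)$.
\end{proof}

\subsection{The reduction}

We join gadgets by long paths between randomly paired ports, so that only the fraction of occupied ports matters. Galanis, Guo, He, \v{S}tefankovi\v{c} and Vigoda~\cite{GGHSV} use random wiring in this way for colourings of bipartite graphs. In our setting, a path with $L$ internal vertices between ports in states $x$ and $x'$ contributes a factor $\tau_{L-x-x'}$. Because the recurrence for $\tau_k$ has non-real roots, such a path can be repulsive even when its length is even.

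\begin{lem}\label{lem:wire}
Let $\bar m\in[0,1]$. There are an infinite set of odd integers $L$ and numbers $c_L$ and $\eps_L>0$, with $\eps_L\to0$, such that for all $x,x'\in\{0,1\}$,
\[
\ln\tau_{L-x-x'}=c_L-(x+x')\ln\rho-\eps_L\bigl((x-\bar m)(x'-\bar m)+o(1)\bigr).
\]
\end{lem}
\begin{proof}
Let $\rho\zeta$ be a non-real root of $x^3-x-1$. Then $|\zeta|<1$ and $\tau_k=C\rho^k(1+\operatorname{Re}(b\zeta^k))$ for constants $C>0$ and $b$. Here $b\ne0$, as $\rho$ is irrational. No positive power of $\zeta$ is real. Otherwise the two non-real roots would have equal $k$th powers, and since the Galois group is $S_3$, so would all three roots, contradicting $|\zeta|<1$. Hence the directions of $b\zeta^L$, for odd $L$, are dense in the unit circle.

Put $\kappa=\zeta^{-1}-1$ and $u=1+\kappa\bar m$, so that $\zeta^{-x}=u+\kappa(x-\bar m)$ for $x\in\{0,1\}$. Then
\[
\zeta^{-x-x'}=u^2+u\kappa(x+x'-2\bar m)+\kappa^2(x-\bar m)(x'-\bar m).
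\]
The ratio $u/\kappa$ is not real, so some unit complex number $w$ has $\operatorname{Re}(wu\kappa)=0$ and $\operatorname{Re}(w\kappa^2)<0$. Take $L$ along a sequence on which the direction of $b\zeta^L$ tends to $w$, and put $\eps_L=-|b\zeta^L|\operatorname{Re}(w\kappa^2)$. The lemma follows on expanding the logarithm.
\end{proof}

We now have everything needed for our last theorem.

\begin{again}{thm:five}
There is a $c>0$ such that approximating $\mbis(5)$ within a factor $e^{cn}$ is NP-hard. Moreover, $\mbis(5)\eAP\sat$.
\end{again}

\begin{proof}
By Alimonti and Kann~\cite{AK}, there is a $\gamma>0$ for which the following is NP-hard. Given a graph $F=(V,E)$ of maximum degree at most three with no isolated vertices, estimate its maximum cut size $\mathrm{mc}(F)$ with additive error $\gamma|E|$.

Take the graphs of Lemma~\ref{lem:gadget}. Discarding at most two ports from $S$, assume that $|S|=3r$. Let $m_-<m_+$ be the one-sided derivatives of $f$ at $0$, and put $\bar m=(m_++m_-)/2$ and $w=(m_+-m_-)/2$. Fix $\xi>0$, small compared with $\gamma w^2$. For a port configuration $x\in\{0,1\}^S$, let $m(x)$ be its mean, and let $\phi(x)$ be the point of $[-w,w]$ nearest to $m(x)-\bar m$. Below, $x$ and $x'$ are the port configurations of independent copies of the gadget.

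\begin{claim}\label{claim:wire}
There is a $c'>0$ such that the following holds for every sufficiently large gadget. We can index $S$ by $[3]\times[r]$ and choose a permutation $\pi$ of $[r]$ so that, for all $a,b\in[3]$,
\[
\Err_{ab}(x,x')=\Bigl|\sum_{i=1}^r(x_{a,i}-\bar m)(x'_{b,\pi(i)}-\bar m)-r\phi(x)\phi(x')\Bigr|
\]
exceeds $\xi r$ with probability at most $e^{-c'r}$.
\end{claim}

Indeed, the definition of $m_\pm$ and Chernoff's bound show that $m(x)\in[m_--\xi/8,m_++\xi/8]$ except with probability $e^{-\Omega(r)}$. Now fix $x$ and $x'$, and choose the indexing and $\pi$ uniformly at random. The sum has mean $r(m(x)-\bar m)(m(x')-\bar m)+O(1)$, and a transposition changes it by $O(1)$. By Azuma's inequality, it is within $\xi r/4$ of its mean except with probability $e^{-\Omega(r)}$. Averaging over $x$ and $x'$ proves the claim.

Next fix $L$ from Lemma~\ref{lem:wire} so that $\eps=\eps_L\le c'/8$ and the $o(1)$ term is at most $\xi$ in absolute value. For each fixed $y\in(0,1]$,
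\[
e^{3r(ym_+-o(1))}\le\langle e^{yM}\rangle\le e^{3ry(m_+-\xi)}+e^{3ry}\,\pr(m(x)>m_+-\xi).
\]
Since $y$ can be arbitrarily small, $\pr(\phi(x)\ge w-\xi)\ge e^{-o(r)}$. Likewise $\pr(\phi(x)\le-w+\xi)\ge e^{-o(r)}$. Fix one gadget, so large that Claim~\ref{claim:wire} holds, $\eps\xi r\ge1$, and both probabilities are at least $e^{-\eps\xi r}$. This gadget has constant size and is built into the reduction.

We construct an unweighted graph $G$ from $F$ as follows. Take a copy of the gadget for each $u\in V$, forget the activities, and give the edges at $u$ distinct numbers from $[3]$. Orient each edge $uv$, and suppose it has number $a$ at $u$ and $b$ at $v$. For each $i\in[r]$, join port $(a,i)$ of $u$ to port $(b,\pi(i))$ of $v$ by a path with $L$ internal vertices. Hang a path with $L'$ vertices from every remaining port, whether or not it lies in $S$. Here the constant $L'$ is so large that replacing each $\tau_{L'-1}/\tau_{L'}$ by $1/\rho$ changes weights by a factor of at most $e^{\eps\xi r}$ per gadget. The graph $G$ has maximum degree at most five and $O(|E|)$ vertices. It is bipartite because $L$ is odd.

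The new paths restore the activity $1/\rho$ at each port. Let $(x^u)_{u\in V}$ be independent port configurations of the weighted gadget. By Lemma~\ref{lem:wire}, there are constants $a_1$ and $a_2$ with
\[
\ln\MIS(G)=a_1|V|+a_2|E|+\ln\E e^{\eps\Xi}+O(\eps\xi r|E|),
\]
where $-\Xi$ is the sum, over all joining paths, of the product of $x-\bar m$ at the two ends. From here on, implied constants are absolute. We have
\[
\Bigl|\Xi+r\sum_{uv\in E}\phi(x^u)\phi(x^v)\Bigr|\le\Err,
\]
where $\Err$ is the sum over $E$ of the terms in Claim~\ref{claim:wire}. Each term is at most $2r$, so
\[
\E e^{4\eps\Err_{ab}}\le e^{4\eps\xi r}+e^{8\eps r-c'r}\le2e^{4\eps\xi r}.
\]
By Vizing's theorem, $E$ is a union of four disjoint matchings, and the terms within a matching are independent. H\"older's inequality therefore gives $\E e^{\eps\Err}\le e^{2\eps\xi r|E|}$.

Put $\Theta=w^2(2\,\mathrm{mc}(F)-|E|)$. A multilinear function on $[-w,w]^V$ is maximised at a corner, so $-\sum_{uv}\phi(x^u)\phi(x^v)\le\Theta$. Hence $\ln\E e^{\eps\Xi}\le\eps r(\Theta+2\xi|E|)$.

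For the lower bound, fix a maximum cut. Let $\mathcal E$ be the event that every $\phi(x^u)$ is within $\xi$ of $w$ or of $-w$, according to the side of $u$. Then $\pr(\mathcal E)\ge e^{-\eps\xi r|V|}$, and on $\mathcal E$ we have $\Xi\ge r(\Theta-\xi|E|)-\Err$. By the Cauchy--Schwarz inequality,
\[
\E\bigl[1_{\mathcal E}\,e^{-\eps\Err}\bigr]\ge\pr(\mathcal E)^2\big/\,\E e^{\eps\Err}\ge e^{-O(\eps\xi r|E|)}.
\]
Combining the two bounds,
\[
\ln\MIS(G)=a_1|V|+(a_2-\eps rw^2)|E|+2\eps rw^2\,\mathrm{mc}(F)+O(\eps\xi r|E|).
\]
The coefficients are constants, so sufficiently good rational approximations to them can be built into the reduction. By the choice of $\xi$, for small enough $c>0$ an estimate of $\ln\MIS(G)$ with error $c|V(G)|$ gives $\mathrm{mc}(F)$ with error at most $\gamma|E|$. This proves the first statement.

It follows that an approximation oracle for $\mbis(5)$ lets us decide any language in NP with bounded error. An NP oracle suffices to approximate \#SAT~\cite{VV}, so \#SAT is AP-reducible to $\mbis(5)$. The converse holds for every problem in \#P~\cite{DGGJ}.
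\end{proof}

\section*{Index of problems}

\noindent
\mbis\ (Problem~\ref{prob:mbis})\dotfill\pageref{prob:mbis}\\
$\mbis(\Delta)$ (Problem~\ref{prob:mbisd})\dotfill\pageref{prob:mbisd}\\
\#SetUnions (Problem~\ref{prob:su})\dotfill\pageref{prob:su}

\end{document}
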